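\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\al}{{\alpha}}
\newcommand{\be}{{\beta}}
\newcommand{\ep}{{\varepsilon}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Logarithmic bundles of curves with one ordinary point]
{On the bundles of logarithmic vector fields along plane curves with one ordinary singular point}
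\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The irreducible complex plane curves of degree $d$ with an ordinary point of multiplicity $d-1$ form a single topologically trivial family. We prove that every rank two vector bundle on $\PP^2$ is, up to a twist, the bundle of logarithmic vector fields along a curve in this family, for every large $d$ of the appropriate parity. Moreover, every small deformation of the bundle is obtained by moving the curve inside the family. In particular, one topological type of curve carries a whole moduli space of stable bundles, and a free irreducible curve can specialize to a non-free one with no change in its topology or in its Tjurina number. We also determine the Bourbaki schemes of these curves and, up to a shift, their Jacobian modules and their exponents.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=\C[x,y,z]$, and let $C:f=0$ be a reduced curve of degree $d$ in $\PP^2$. The vector fields tangent to $C$ form a rank two vector bundle $T\langle C\rangle$. This bundle determines the module $AR(f)$ of Jacobian syzygies and the Jacobian module $N(f)$, and it splits exactly when $C$ is {\it free} in the sense of K.~Saito \cite{S}. Dimca and Sticlaru \cite{DS} describe its jumping lines by means of $N(f)$ and of a Bourbaki ideal of $AR(f)$, and they meet in this setting several general theorems on vector bundles, due to Schwarzenberger, Barth, Hartshorne and Hulek.

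The problem behind their study is to know {\it how far the topology of $C$ constrains the bundle $T\langle C\rangle$}. For line arrangements, Terao's Conjecture predicts that the combinatorics decides whether the bundle splits. Over $\C$ this is known up to twenty lines \cite{AS}, while over $\FF_{121}$ it is false \cite{Ts}. The generic splitting type can jump in a family of arrangements of 21 complex lines with constant intersection lattice \cite{AAS}, and there are conic-line arrangements with the same combinatorics of which only one is free \cite{SchT}. For irreducible curves the topology can be very restrictive: a rational curve with only unibranch singularities is free or nearly free \cite{Zh}.

A related problem is to know which bundles occur at all. Irreducible free and nearly free curves are constructed for instance in \cite{B+,ST}, and the numerical invariants of $AR(f)$ are studied in \cite{DSBetti,HS,JNS}.

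In this paper we treat both problems for the family $\M_d$ of irreducible curves of degree $d$ having an ordinary point of multiplicity $d-1$ at a fixed point $P$. These curves are rational, have no other singularity, and all have the same embedded topology. Our main result, Theorem \ref{thmMain}, says that {\it every rank two vector bundle on $\PP^2$ is a twist of $T\langle C\rangle$ for some $C\in\M_d$, as soon as $d$ is large and has the parity imposed by the first Chern class}. It says in addition that {\it every holomorphic family of rank two bundles comes, locally on its base, from a holomorphic family of curves in $\M_d$}. Hence any way in which a rank two bundle can degenerate is seen in a topologically trivial family of irreducible curves with constant Tjurina number.

In section 2 we fix the notation and explain how a bundle is described along the pencil of lines through $P$.

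In section 3 we show that, up to a twist, every rank two bundle is obtained from $\OO(1)\oplus\OO$ by modifications of degree one along concurrent lines, see Theorem \ref{thmNF}. The tools here are classical: elementary transformations, as in Maruyama \cite{Ma}, and the description of bundles on ruled surfaces as extensions, as in Brosius \cite{Br}.

In section 4 we put $T\langle C\rangle$ in the same form, for a curve $A(t)y+b(t)=0$ whose coefficients satisfy a first order differential relation, see Theorem \ref{thmFrame}.

In section 5 we solve the inverse problem of finding the curve from the modifications. This is the main new step. A Pad\'e approximation of $b'/b$ reduces it to a linear system, which we solve explicitly in Proposition \ref{propInt}. The resulting curve has a non-ordinary singularity, and Theorem \ref{thmOrd} deforms it into $\M_d$ {\it without changing the bundle}.

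Section 6 contains applications and examples. All the stable bundles with given Chern classes occur in a single family $\M_d$, see Corollary \ref{corMod}. Corollaries \ref{corN}, \ref{corExp} and \ref{corB} list the Jacobian modules, the exponents and the Bourbaki schemes. In Example \ref{exJump} free curves specialize to a non-free curve inside $\M_d$, with constant Tjurina number. These results do not decide Terao's Conjecture for complex line arrangements, see Remark \ref{rkEnd}.

\section{Preliminaries}

Set $AR(f)=\{(g_1,g_2,g_3)\in S^3 : g_1f_x+g_2f_y+g_3f_z=0\}$, and let $mdr(f)$ be the least degree of a nonzero element of this module. The associated sheaf is $E_C=T\langle C\rangle(-1)$, and $AR(f)_k=H^0(E_C(k))$. One has
\begin{equation}\label{Chern}
c_1(E_C)=1-d,\qquad c_2(E_C)=(d-1)^2-\tau(C),
\end{equation}
where $\tau(C)$ is the global Tjurina number, see \cite[Section 2]{DS}. The Jacobian module $N(f)$ is the quotient by the Jacobian ideal of the saturation of this ideal. By \cite[Proposition 2.1]{Se}, there is an isomorphism of graded $S$-modules
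\begin{equation}\label{H1}
N(f)(d-1)\simeq H^1_*(E_C):=\bigoplus_k H^1(\PP^2,E_C(k)).
\end{equation}

Let $P=(0:1:0)$ and $U=\PP^2\setminus\{P\}$. Let $\FF$ be the blow-up of $\PP^2$ at $P$, with exceptional curve $\Sigma$ and ruling $\pi:\FF\to\PP^1$. Then $U=\FF\setminus\Sigma$, and $\OO_{\PP^2}(1)$ agrees with $\pi^*\OO_{\PP^1}(1)$ on $U$. We use the coordinates $(t,y)$ on the chart $z=1$, where $t=x$, and the coordinates
$$s=1/t,\qquad Y=sy$$
on the chart $x=1$. These two charts cover $U$.

Let $d\geq 3$, and let $A,b\in\C[t]$ be coprime, with $\deg A\leq d-1$ and $\deg b=d$. The {\it monoid curve} with affine equation $F=A(t)y+b(t)=0$ is
$$C(A,b):\quad z^{d-1}A(x/z)\,y+z^db(x/z)=0 .$$
The two binary forms in this equation are coprime. Hence the curve is irreducible, rational, and smooth away from $P$. It belongs to $\M_d$ if $A$ has $d-1$ distinct roots.

The set $\M_d$ is Zariski open in a linear system, so it is connected. For $C\in\M_d$, the strict transform of $C$ in $\FF$ is smooth and transversal to $\Sigma$. By Ehresmann's theorem, the family of pairs $(\PP^2,C)$ is topologically locally trivial over $\M_d$.

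Now set $K=\C(t)$, let $\OO_p\subset K$ be the local ring of a point $p\in\PP^1$, and put
$$R_p=\OO_p[y]\ \text{ for } p\in\C,\qquad R_\infty=\OO_\infty[Y].$$
A rank two bundle $E$ on $\PP^2$ is free on the generic fibre $\operatorname{Spec}K[y]$ of $U\to\PP^1$. Once a basis is chosen there, the sections of $E$ over $\operatorname{Spec}R_p$ form a submodule $L_p(E)\subset K[y]^2$, which we call the {\it lattice} of $E$ at $p$. We always trivialize $\OO(k)$ by $z^k$. Twisting by $\OO(k)$ then multiplies $L_\infty$ by $t^k$ and does not change the other lattices.

\begin{lem}\label{lemLat}
If $L_p(E)=L_p(E')$ for all $p\in\PP^1$, then $E\simeq E'$.
\end{lem}

\proof
The identity of $K[y]^2$ is a rational map from $E$ to $E'$. It is an isomorphism at every point of $U$, since every such point lies in some $\operatorname{Spec}R_p$. This map and its inverse extend across $P$, which has codimension two.
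\endproof

\section{Rank two bundles and modifications along concurrent lines}

Fix an integer $n\geq2$ and set
$$a=t^n-1,\qquad \Omega=\{\zeta\in\C:\zeta^n=1\}\cup\{\infty\}.$$
The letter $\zeta$ always denotes a root of $a$. The points of $\Omega$ correspond to the $n+1$ lines $H_\zeta:x=\zeta z$ and $H_\infty:z=0$ through $P$. Let $\Phi\simeq PGL_2(\C)^{n+1}$ be the variety of collections $\varphi=(\ell_p:\ell'_p)_{p\in\Omega}$, where $\ell_p,\ell'_p$ are independent linear forms on $\C^2$, taken up to a common scalar.

\begin{definition}\label{defE}
For $\varphi\in\Phi$, let $\E(\varphi)$ be the kernel of the morphism
$$\OO_{\PP^2}(1)\oplus\OO_{\PP^2}\longrightarrow\bigoplus_{p\in\Omega}\OO_{H_p}(2)$$
whose components send $(v_1,v_2)$ to $(z\ell_\zeta+y\ell'_\zeta)(v_1,zv_2)$ and to $(x\ell_\infty+y\ell'_\infty)(v_1,xv_2)$.
\end{definition}

The target has no nonzero section with finite support. Hence $\E(\varphi)$ is reflexive, and so it is a vector bundle, with $c_1(\E(\varphi))=-n$. Its lattices are $L_p=R_p^2$ for $p\notin\Omega$, and
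\begin{equation}\label{latE}
\begin{aligned}
L_\zeta&=\{(v_1,v_2)\in R_\zeta^2\ :\ (\ell_\zeta+y\ell'_\zeta)(v_1,v_2)\equiv0 \bmod (t-\zeta)\},\\
L_\infty&=\{(v_1,v_2)\in tR_\infty\oplus R_\infty\ :\ (\ell_\infty+Y\ell'_\infty)(sv_1,v_2)\equiv0\bmod s\}.
\end{aligned}
\end{equation}
Let $\Phi_0\subset\Phi$ be the submanifold of codimension $n+1$ on which $\ell'_p(1,0)=0$ for all $p$. For $\varphi\in\Phi_0$ the congruences in \eqref{latE} take the form
\begin{equation}\label{ab}
v_1\equiv(\al_\zeta+\be_\zeta y)v_2,\qquad sv_1\equiv(\al_\infty+\be_\infty Y)v_2,
\end{equation}
and the numbers $\al_p\in\C$, $\be_p\in\C^*$ are coordinates on $\Phi_0$. Finally, let $\Phi_1\subset\Phi_0$ be given by $\al_\infty=0$ and $\be_\infty=1$.

By a {\it family} of bundles $(E_\lambda)_{\lambda\in\Lambda}$ we mean a holomorphic rank two bundle on $\PP^2\times\Lambda$, where $\Lambda$ is a reduced complex space with a base point $0$. We replace $\Lambda$ by a smaller neighbourhood of $0$ whenever necessary.

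\begin{lem}\label{lemExt}
Given a family $(E_\lambda)$, there are integers $n\geq2$ and $k$, and extensions on $\FF$
\begin{equation}\label{ext}
0\to\OO(\Sigma)\otimes\pi^*\OO(-n)\to G_\lambda\to\OO\to0
\end{equation}
whose classes depend holomorphically on $\lambda$, such that $G_\lambda|_U\simeq E_\lambda(k)|_U$.
\end{lem}

\proof
Let $G$ be a rank two bundle on $\FF$. If its restriction to $\pi^{-1}(p)$ is $\OO(i)\oplus\OO(j)$, we call $|i-j|$ the {\it gap} of $G$ at $p$. All the gaps have the same parity, and they are equal to their minimum $\gamma$ outside a finite set $\Gamma\subset\PP^1$. If the gap at $p$ is positive, the summand of larger degree determines a line $D_p$ in the fibre of $G$ at the point $\Sigma\cap\pi^{-1}(p)$. When $\gamma>0$, these lines form a subbundle of $G|_\Sigma$ away from $\Gamma$.

Let $\psi:G|_\Sigma\to\OO_\Sigma(e)$ be a surjection onto the line bundle of degree $e$, and set $G'=\ker(G\to\OO_\Sigma(e))$. This is a vector bundle which agrees with $G$ on $U$. As the fibres of $\pi$ are transversal to $\Sigma$, its restriction to a fibre is the elementary transform of the restriction of $G$ at one point. So the gap at $p$ drops by one if it is positive and $\psi(D_p)\neq0$, and it rises by one otherwise.

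Take $e$ so large that $G^\vee|_\Sigma(e)$ is globally generated, and take $\psi$ general. Then $\psi$ is surjective, $\psi(D_p)\neq0$ for $p\in\Gamma$, and, if $\gamma>0$, also $\psi(D_p)\neq0$ for all but finitely many $p$. Therefore the generic gap of $G'$ is $|\gamma-1|$, the gaps at the points of $\Gamma$ drop by one, and all the other gaps of $G'$ are at most $\gamma+1$.

Start with the pull-back of $E_0$ and repeat this operation. After finitely many steps the generic gap is $0$. If at that stage the largest gap is $\gamma'\geq4$, two more steps give generic gap $0$ and largest gap at most $\gamma'-2$. So we reach a bundle $G$ with generic gap $0$ and all gaps at most $2$. Twisting by a multiple of $\Sigma$, we may assume that $G$ has degree $0$ on the fibres. One last step gives a bundle $G'$ of type $\OO\oplus\OO(-1)$ on every fibre.

At each step we have $H^1(G^\vee|_\Sigma(e))=0$. Hence $\psi$ extends to a surjection over $\Sigma\times\Lambda$, and the whole construction can be made on $\FF\times\Lambda$. A rank two bundle of degree $-1$ on $\PP^1$ is $\OO\oplus\OO(-1)$ exactly when its $H^1$ vanishes. By semicontinuity and the compactness of $\PP^1$, the bundles $G'_\lambda$ have this type on every fibre. So their direct image on $\PP^1\times\Lambda$ is a line bundle, which commutes with base change and whose pull-back is a subbundle. Since $H^1(\FF,\OO)=0$, a line bundle on $\FF\times\Lambda$ comes from $\FF$, locally on $\Lambda$. We obtain a holomorphic family of extensions
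$$0\to\pi^*\OO(n_1)\to G'_\lambda\to\OO(-\Sigma)\otimes\pi^*\OO(n_2)\to0 .$$

In the last step $c_1(G')=c_1(G)-\Sigma$, so $n_1+n_2$ does not depend on $e$. On the other hand,
$$-n_1=c_2(G')=c_2(G)-c_1(G)\cdot\Sigma+e .$$
Thus $n=n_2-n_1\geq2$ if $e$ is large. Tensoring by $\OO(\Sigma)\otimes\pi^*\OO(-n_2)$ gives \eqref{ext}.
\endproof

\begin{thm}\label{thmNF}
Given a family $(E_\lambda)$, there are integers $n\geq2$ and $k$, and a holomorphic map $\varphi:\Lambda\to\Phi_1$ defined near $0$, such that $E_\lambda(k)\simeq\E(\varphi(\lambda))$.
\end{thm}

\proof
We have $\pi_*\OO(\Sigma)=\OO\oplus\OO(-1)y$ and $R^1\pi_*\OO(\Sigma)=0$. So the class of \eqref{ext} lies in
$$H^1(\PP^1,\OO(-n))\oplus H^1(\PP^1,\OO(-n-1))\,y .$$
We regard $\OO(-j)$ as the sheaf of functions vanishing to order $j$ at $\infty$, and we represent cohomology classes by principal parts. The $n$ principal parts of $1/a$ at the points $\zeta$ span both groups, since $H^1(\OO)=H^1(\OO(-1))=0$. So the class is represented by $(\al'_\zeta+\be'_\zeta y)/a$ at the points $\zeta$, with $\al'_\zeta$ and $\be'_\zeta$ holomorphic in $\lambda$.

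Choose $c\in\C^*$ such that $\be'_\zeta(0)+c\neq0$ for all $\zeta$, and add the principal parts of the rational section $cy/a$. The same class is now represented by
$$\xi_\zeta=\frac{\al'_\zeta+(\be'_\zeta+c)y}{a},\qquad \xi_\infty=\frac{cy}{a},\qquad \xi_p=0\ \text{ for }p\notin\Omega .$$
This means that there is a basis $e_1,e_2$ on the generic fibre such that $L_p(E_\lambda(k))$ is generated by $e_2+\xi_pe_1$ together with $e_1$ if $p\neq\infty$, and with $s^ne_1$ if $p=\infty$. Write a section as $(cv_1/a)e_1+v_2e_2$. In the coordinates $(v_1,v_2)$ the lattices are those given by \eqref{latE} and \eqref{ab}, with
$$\al_\zeta=\al'_\zeta/c,\qquad \be_\zeta=1+\be'_\zeta/c,\qquad \al_\infty=0,\qquad\be_\infty=1 .$$
We conclude by Lemma \ref{lemLat}.
\endproof

\section{Logarithmic vector fields along monoid curves}

In this section and the next one we fix integers $n\geq2$ and $m\geq n+2$, and we set
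$$d=2m+n-1 .$$
Consider a monoid curve $C=C(A,b)$ of degree $d$, with $b$ prime to $a$. Assume that
\begin{equation}\label{rel}
aA'-\sigma A=\ep\,t^{n-2}b
\end{equation}
for some $\ep\in\C$ and some $\sigma\in\C[t]$ of degree at most $n-1$. Let $\bar\sigma$ be the coefficient of $t^{n-1}$ in $\sigma$. We also assume that the numbers
$$\sigma_\zeta=\sigma(\zeta),\qquad\sigma_\infty=\bar\sigma-d+1$$
are all nonzero. The basic case, in which $b$ is subject to no further condition, is
\begin{equation}\label{basic}
\ep=0,\qquad A=a,\qquad\sigma=a',\qquad\sigma_\zeta=n/\zeta,\qquad\sigma_\infty=2-2m .
\end{equation}

\begin{definition}\label{defFrame}
A {\it frame} for $(A,b)$ consists of two pairs of polynomials $(u_1,g_1)$ and $(u_2,g_2)$ such that $u_1g_2-u_2g_1\neq0$,
$$Ag_i+ab'u_i\equiv0\bmod b\qquad(i=1,2),$$
and the degrees of $u_1$, $g_1$, $u_2$, $g_2$ are at most $m-1$, $m+n-1$, $m$, $m+n$ respectively. The coefficients of the four polynomials in these four degrees are denoted by $\bar u_1,\bar g_1,\bar u_2,\bar g_2$.
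\end{definition}

\begin{thm}\label{thmFrame}
Given a frame for $(A,b)$, the linear forms
\begin{align*}
\ell_\zeta&=g_1(\zeta)v_1+g_2(\zeta)v_2, & \ell'_\zeta&=-\sigma_\zeta\,(u_1(\zeta)v_1+u_2(\zeta)v_2),\\
\ell_\infty&=\bar g_1v_1+\bar g_2v_2, & \ell'_\infty&=-\sigma_\infty\,(\bar u_1v_1+\bar u_2v_2)
\end{align*}
define a point $\varphi\in\Phi$, and $T\langle C\rangle(m-2)\simeq\E(\varphi)$.
\end{thm}

\proof
On the generic fibre, the sections of $T\langle C\rangle$ are the $\C$-derivations $\theta$ of $K[y]$ such that $\theta(F)=\omega F$ with $\omega\in K[y]$. For such a derivation put
$$u=\theta(t),\qquad \eta=F\,\theta(y/F)=\theta(y)-\omega y .$$
The equation $\theta(F)=\omega F$ is equivalent to
\begin{equation}\label{omega}
b\,\omega=A\eta+u(A'y+b').
\end{equation}
So $\theta\mapsto(u,\eta)$ is an isomorphism onto $K[y]^2$. The same holds for $\theta\mapsto(u,g)$, where
$$g=a\eta+\sigma yu .$$
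We compute the lattices of $T\langle C\rangle$ in the coordinates $(u,g)$.

Let $p\in\C$. Then $\theta\in L_p$ means that $\theta(t),\theta(y)\in R_p$. In that case $\omega\in R_p$ by Gauss's lemma, since $A$ and $b$ are coprime. Hence $\theta\in L_p$ if and only if $u,\eta,\omega\in R_p$.

If $b(p)\neq0$, the condition on $\omega$ follows from the other two, by \eqref{omega}. This gives $L_p=R_p^2$ when $a(p)b(p)\neq0$, and
\begin{equation}\label{Lzeta}
L_\zeta=\{(u,g)\in R_\zeta^2\ :\ g\equiv\sigma_\zeta\,yu\bmod(t-\zeta)\}.
\end{equation}

If $b(p)=0$, then $a(p)\neq0$. From \eqref{omega} and \eqref{rel} we get
$$ab\,\omega=Ag+ab'u+\ep\,t^{n-2}b\,yu ,$$
and therefore
\begin{equation}\label{Lb}
L_p=\{(u,g)\in R_p^2\ :\ Ag+ab'u\in bR_p\}.
\end{equation}
The coefficients of this condition do not involve $y$. This is the purpose of \eqref{rel}.

In the chart $(s,Y)$ the equation of $C$ is $F_\infty=s^dF$. Its term $s^db(1/s)$ does not vanish at $s=0$. So, as in the case $b(p)\neq0$ above, $\theta\in L_\infty$ if and only if $R_\infty$ contains both $\theta(s)=-s^2u$ and
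$$\eta_\infty=F_\infty\,\theta(Y/F_\infty)=s^dF\,\theta(t^{d-1}y/F)=s\eta+(d-1)s^2uy .$$
We have
$$s\,\eta_\infty=\frac{s^2}{a}\,g+\Big(d-1-\frac{t\sigma}{a}\Big)Ys^2u .$$
It follows that the lattice of $T\langle C\rangle(m-2)$ at infinity is
\begin{equation}\label{Linf}
t^{m-2}L_\infty=\{(u,g)\in t^mR_\infty\oplus t^{m+n}R_\infty\ :\ s^{m+n}g\equiv\sigma_\infty\,Ys^mu\bmod s\}.
\end{equation}

Consider the following bundle on $\PP^1$:
$$V=\ker\big(\OO(m)\oplus\OO(m+n)\to\C[t]/(b)\big),\qquad(u,g)\mapsto Ag+ab'u .$$
The map is surjective, so $\deg V=2m+n-d=1$. By \eqref{Lb}, on $U$ the bundle $T\langle C\rangle(m-2)$ is the subsheaf of $\pi^*V$ cut out by the congruences in \eqref{Lzeta} and \eqref{Linf}. The frame defines an injective morphism
$$\OO(1)\oplus\OO\to V,\qquad(v_1,v_2)\mapsto(u_1v_1+u_2v_2,\ g_1v_1+g_2v_2).$$
It is an isomorphism, since both bundles have degree one. Near $\Omega$ the bundle $V$ coincides with $\OO(m)\oplus\OO(m+n)$, and so $\ell_p$ and $\ell'_p$ are independent. In the coordinates $(v_1,v_2)$ the congruences become those in \eqref{latE}, and Lemma \ref{lemLat} applies.
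\endproof

\section{Curves with a prescribed bundle}

\subsection{The basic case}
We first work in the situation \eqref{basic}. The congruence in Definition \ref{defFrame} then says that $g_i=w_ib-u_ib'$ for some polynomial $w_i$. All the series below belong to $\C((1/t))$. We write $O(t^j)$ for a series of degree at most $j$ in $t$, and $[B]$ for the polynomial part of a series $B$. For a series which is $O(t^{-2})$, the sign $\int$ denotes its primitive without constant term. Set
$$\kappa=(2m-2)/d .$$

\begin{lem}\label{lemPade}
Let $u_1,u_2,w_1,w_2$ be polynomials such that
$$\deg u_1\leq m-1,\qquad u_2=t^m+O(t^{m-1}),\qquad w_2=d\,t^{m-1}+O(t^{m-2}),$$
and $u_1w_2-u_2w_1=c\in\C^*$. Let $B=\kappa t^d+O(t^{d-1})$ be the solution of $B'/B=w_2/u_2$. Let $b$ be a polynomial prime to $a$ with $b=B+O(t^n)$, and put $g_i=w_ib-u_ib'$. Then $(u_1,g_1),(u_2,g_2)$ is a frame for $(a,b)$, with
$$\bar g_1=-c\kappa,\qquad\bar g_2=0,\qquad\bar u_2=1 .$$
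\end{lem}

\proof
The series $B$ exists and is unique, because $w_2/u_2=d/t+O(t^{-2})$. We have
$$g_2=w_2(b-B)-u_2(b-B)'=O(t^{m+n-1}).$$
Moreover $u_1g_2-u_2g_1=cb\neq0$, and $u_1g_2=O(t^{d-1})$. It follows that $g_1=-c\kappa\,t^{m+n-1}+O(t^{m+n-2})$.
\endproof

Let $h$ be a monic polynomial of degree $m$ such that $h\equiv-t\bmod a^2$. We apply Lemma \ref{lemPade} to
\begin{equation}\label{choice}
u_1=a,\qquad u_2=h,\qquad w_1=d\,t^{n-1},\qquad w_2=d\,\frac{1+t^{n-1}h}{a}.
\end{equation}
Here $w_2$ is a polynomial, $w_2\equiv-d\bmod a$, and $c=d$. With the convention $a^{d/n}=t^d(1-t^{-n})^{d/n}$, the series $B$ is
\begin{equation}\label{Bh}
B_h=\kappa\,a^{d/n}\exp\Big(d\int\frac{1}{ah}\Big).
\end{equation}
Let $b=B_h+O(t^n)$ be a polynomial prime to $a$, and let $\varphi$ be the point given by Theorem \ref{thmFrame}. At infinity we have $\bar u_1=0$ and $\bar g_1=-d\kappa=\sigma_\infty$, so the congruence is $sv_1\equiv Yv_2$. At $\zeta$ the congruence is
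$$d\,\zeta^{-1}b(\zeta)\,v_1+\big(\zeta b'(\zeta)-d\,b(\zeta)\big)v_2+n\,y\,v_2\equiv0 .$$
Hence $\varphi\in\Phi_1$, with coordinates
\begin{equation}\label{abb}
\al_\zeta=\zeta-\frac{\zeta^2\,b'(\zeta)}{d\,b(\zeta)},\qquad\be_\zeta=-\frac{n\,\zeta}{d\,b(\zeta)} .
\end{equation}
To prescribe $\varphi\in\Phi_1$ is therefore the same as to prescribe the invertible class of $b$ modulo $a^2$. This makes $2n$ conditions, whereas for a fixed $h$ only $n+1$ coefficients of $b$ are free. The remaining $n-1$ parameters come from $h$.

\begin{prop}\label{propInt}
Assume $m\geq5n$. Then every $\varphi\in\Phi_1$ is obtained in this way, from polynomials $h$ and $b$ which depend holomorphically on $\varphi$.
\end{prop}

\proof
Let $h_0=t^m+r_0$, where $r_0$ is the remainder of $-t-t^m$ modulo $a^2$. We take
$$h=h_0+a^2\delta,\qquad\delta=\sum_{j=1}^{n-1}\delta_jt^j .$$
Both $h$ and $h_0$ are $t^m+O(t^{3n-1})$, and so
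$$\frac1{ah}-\frac1{ah_0}=-\frac{a\delta}{hh_0}=-a\,\delta\,t^{-2m}+O(t^{5n-2-3m}).$$
After integration and multiplication by $a^{d/n}$, the error term becomes $O(t^{6n-2-m})$, which is $O(t^n)$. The terms of order at least two in the exponential \eqref{Bh} contribute $O(t^{d+2(1-n-m)})=O(t^{1-n})$. Therefore
$$B_h=B_{h_0}-d\kappa\sum_{j=1}^{n-1}\delta_j\Psi_j+O(t^n),\qquad\text{where }\ \Psi_j=a^{d/n}\int a\,t^{j-2m}.$$
Using $2m=d-n+1$, we find
\begin{align*}
\Psi_j&=a^2\,t^j\,(1-t^{-n})^{d/n-2}\Big(-\frac1{d-2n-j}+\frac{t^{-n}}{d-n-j}\Big)\\
&=-\frac{a^2t^j}{d-2n-j}+c_j\,t^{n+j}+O(t^{j}),
\end{align*}
with
$$c_j=\frac{d/n-2}{d-2n-j}+\frac1{d-n-j}>0 .$$
So, for any polynomial $q$ of degree at most $n$, the polynomial
$$b=[B_{h_0}]-d\kappa\sum_{j=1}^{n-1}\delta_j\Big(c_j\,t^{n+j}-\frac{a^2t^j}{d-2n-j}\Big)+q$$
satisfies $b=B_h+O(t^n)$. Modulo $a^2$ it is equal to $[B_{h_0}]-d\kappa\sum c_j\delta_jt^{n+j}+q$. The monomials $1,t,\dots,t^{2n-1}$ form a basis of $\C[t]/(a^2)$, and no $c_j$ vanishes. Hence $(\delta,q)\mapsto b\bmod a^2$ is an affine isomorphism, and \eqref{abb} completes the proof.
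\endproof

\subsection{Passing to an ordinary singularity}
The tangent cone of $C(a,b)$ at $P$ contains the line $z=0$ with multiplicity $2m-2$. Taking $\ep\neq0$ in \eqref{rel} splits this multiple line. It may also move $\varphi$ out of $\Phi_0$, so we need to control all the directions in $\Phi$.

\begin{thm}\label{thmOrd}
Let $n\geq2$, $m\geq5n$, $d=2m+n-1$ and $\varphi^0\in\Phi_1$. There is a holomorphic map $\varphi\mapsto C_\varphi\in\M_d$, defined on a neighbourhood of $\varphi^0$ in $\Phi$, such that
$$T\langle C_\varphi\rangle(m-2)\simeq\E(\varphi).$$
\end{thm}

\proof
Let $h$ and $b^0$ be the polynomials given by Proposition \ref{propInt} for $\varphi^0$. Denote by $\C[t]_{\leq j}$ the space of polynomials of degree at most $j$.

\medskip
{\bf Step 1. Solving the relation \eqref{rel}.} Consider the map
$$\C[t]_{\leq d-1}\times\C[t]_{\leq n-1}\to\C[t]_{\leq d+n-2},\qquad(A,\sigma)\mapsto aA'-\sigma A .$$
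It vanishes at $(a,a')$, and its differential at this point is
$$(\dot A,\dot\sigma)\mapsto a^2\big((\dot A/a)'-\dot\sigma/a\big).$$
On the kernel, $\dot\sigma/a$ has no residues. This forces $\dot\sigma=0$ and then $\dot A\in\C a$. The source has dimension $d+n$ and the target has dimension $d+n-1$, so the map is a submersion at $(a,a')$.

Fix a local holomorphic right inverse sending $0$ to $(a,a')$, and apply it to $\ep t^{n-2}b$. We get a solution $(A,\sigma)$ of \eqref{rel} which is holomorphic in $(\ep,b)$ near $(0,b^0)$, and which equals $(a,a')$ when $\ep=0$. The other assumptions of section 4 are open conditions, so they still hold.

We claim that $C(A,b)\in\M_d$ when $\ep\neq0$. Comparing the coefficients of $t^{d+n-2}$ in \eqref{rel} shows that $\deg A=d-1$. By \eqref{rel} again, a multiple root of $A$ is a root of $t^{n-2}b$. There is no such root, since $A$ is prime to $b$ and $A(0)$ is close to $-1$. This proves the claim.

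\medskip
{\bf Step 2. The space of frames.} The congruence in Definition \ref{defFrame} is a system of $d$ linear equations, holomorphic in $(\ep,b)$. It has $d+1$ unknowns for $(u_1,g_1)$ and $d+3$ unknowns for $(u_2,g_2)$. At $(0,b^0)$ a frame exists, so the bundle $V$ in the proof of Theorem \ref{thmFrame} is $\OO(1)\oplus\OO$. The two solution spaces are $H^0(V(-1))$ and $H^0(V)$, of dimensions $1$ and $3$. Hence both systems have the maximal rank $d$.

It follows that the triples consisting of $\ep$, $b$ and a frame for $(A,b)$ form a complex manifold $\W$, on which $(\ep,b)$ is a submersion. Theorem \ref{thmFrame} defines a holomorphic map $\Theta:\W\to\Phi$. The frame \eqref{choice} gives a point $o$ of the submanifold $\W_0=\{\ep=0\}$, with $\Theta(o)=\varphi^0$.

\medskip
{\bf Step 3. The restriction of $\Theta$ to $\W_0$ is a submersion at $o$.} Let $I\subset T_{\varphi^0}\Phi$ be the image of its differential. By Proposition \ref{propInt}, $I$ contains $T_{\varphi^0}\Phi_1$.

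Next replace the frame by $c(u_1,g_1)$ and $(u_2,g_2)+c't(u_1,g_1)$, with $(c,c')$ close to $(1,0)$. The image under $\Theta$ stays in $\Phi_0$, and it has $\al_\infty=-c'/c$ and $\be_\infty=1/c$. Hence $I$ contains $T_{\varphi^0}\Phi_0$.

Near $\varphi^0$, the submanifold $\Phi_0$ is defined by the $n+1$ independent functions $\ell'_p(1,0)/\ell'_p(0,1)$. Their pull-backs under $\Theta$ are
\begin{equation}\label{normal}
u_1(\zeta)/u_2(\zeta)\quad\text{ and }\quad\bar u_1/\bar u_2 .
\end{equation}
Take $r\in\C[t]_{\leq m-1}$, and for small $\xi\in\C$ put $u_1=a+\xi r$ and $u_2=h$. There is a unique $w\in\C[t]_{\leq m-1}$ with $u_1w\equiv1\bmod h$, and it is holomorphic in $\xi$. For $\xi=0$ it is $(1+t^{n-1}h)/a$, which is monic of degree $m-1$. Let $c$ be the constant for which $w_2=cw$ has leading coefficient $d$, and put $w_1=(u_1w_2-c)/h$. Let $B(\xi)$ be the corresponding series in Lemma \ref{lemPade}, and set
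$$b=b^0+[B(\xi)-B(0)].$$
Then $b=B(\xi)+O(t^n)$, and Lemma \ref{lemPade} yields a holomorphic arc in $\W_0$ through $o$. Along this arc the functions \eqref{normal} are equal to $\xi\,r(\zeta)/h(\zeta)$ and $\xi\,\bar r$, where $\bar r$ is the coefficient of $t^{m-1}$ in $r$. Since $m-1\geq n$, the numbers $r(\zeta)$ and $\bar r$ can be chosen arbitrarily. Thus $I=T_{\varphi^0}\Phi$.

\medskip
{\bf Step 4. Conclusion.} By Steps 2 and 3, the map $(\ep,\Theta):\W\to\C\times\Phi$ is a submersion at $o$. It has a holomorphic section on a product neighbourhood of $(0,\varphi^0)$. Restrict this section to a fixed small $\ep\neq0$, and let $C_\varphi$ be the corresponding curve $C(A,b)$. It belongs to $\M_d$ by Step 1, and it has the required bundle by Theorem \ref{thmFrame}.
\endproof

We can now prove the main result.

\begin{thm}\label{thmMain}
Let $(E_\lambda)_{\lambda\in\Lambda}$ be a holomorphic family of rank two vector bundles on $\PP^2$, over a reduced complex space $\Lambda$, and let $0\in\Lambda$. For every sufficiently large $d$ with $d\equiv c_1(E_0)+1\bmod2$, there are an integer $k$, a neighbourhood $\Lambda'$ of $0$, and a holomorphic map $\Lambda'\to\M_d$, $\lambda\mapsto C_\lambda$, such that
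$$T\langle C_\lambda\rangle\simeq E_\lambda(k)\quad\text{ for all }\lambda\in\Lambda' .$$
The family of curves $C_\lambda$ is topologically trivial and has constant Tjurina number.

In particular, every rank two vector bundle on $\PP^2$ is a twist of the bundle of logarithmic vector fields along an irreducible rational curve whose only singularity is an ordinary multiple point.
\end{thm}

\proof
Let $n$ and $\varphi:\Lambda\to\Phi_1$ be given by Theorem \ref{thmNF}. Since $c_1(\E(\varphi))=-n$, we have $n\equiv c_1(E_0)\bmod2$. So every $d\geq11n-1$ of the stated parity can be written as $2m+n-1$ with $m\geq5n$. Apply Theorem \ref{thmOrd} at $\varphi^0=\varphi(0)$, and set $C_\lambda=C_{\varphi(\lambda)}$. The family is topologically trivial for $\Lambda'$ small, as explained in section 2, and $\tau(C_\lambda)$ is constant by \eqref{Chern}.
\endproof

\section{Some applications and examples}

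The degree in Theorem \ref{thmMain} can be chosen uniformly on a moduli space.

\begin{cor}\label{corMod}
Fix $c_1$ and $c_2$. For every sufficiently large $d\equiv c_1+1\bmod2$, each stable rank two bundle on $\PP^2$ with Chern classes $c_1,c_2$ is a twist of $T\langle C\rangle$ for some $C\in\M_d$.
\end{cor}

\proof
Let $M$ be the moduli space of these bundles. Let $M_n\subset M$ be the set of those which are twists of some $\E(\varphi)$ with $\varphi\in\Phi_1$, for a given $n$. The morphisms in Definition \ref{defE} form an algebraic family. Stratify $\Phi_1$ so that their cokernel is flat on each stratum. Then the bundles $\E(\varphi)$ form a flat family on each stratum, and so $M_n$ is constructible.

By Theorem \ref{thmNF}, the sets $M_n$ cover $M$. As $\C$ is uncountable, each irreducible subvariety of $M$ has a dense open subset contained in one $M_n$. By noetherian induction, finitely many $M_n$ cover $M$. It remains to apply Theorem \ref{thmOrd} for these values of $n$.
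\endproof

\begin{cor}\label{corN}
For a nonzero graded $S$-module $N$ of finite length, the following are equivalent.
\begin{enumerate}
\item $N$ is a shift of the Jacobian module of a reduced plane curve.
\item $N$ is a shift of the Jacobian module of a curve in some $\M_d$.
\item $N$ has a graded free presentation $F_1\to F_0\to N\to0$ with $\rank F_1=\rank F_0+2$.
\end{enumerate}
In particular, (2) holds for every graded Artinian complete intersection $S/(g_1,g_2,g_3)$.
\end{cor}

\proof
Assume (3). The sheafified map $\widetilde F_1\to\widetilde F_0$ is surjective, and its kernel $E$ is a rank two bundle with $H^1_*(E)=N$. So (2) follows from Theorem \ref{thmMain} and \eqref{H1}. Clearly (2) implies (1).

Assume (1), for a curve $C$. The module $H^0_*(E_C^\vee)$ has projective dimension at most one. Sheafifying and dualizing a free resolution of it, we get an exact sequence $0\to E_C\to\widetilde F_1\to\widetilde F_0\to0$ with $F_0,F_1$ free. Taking cohomology gives (3).
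\endproof

The minimal resolution of $AR(f)$ always has the form
\begin{equation}\label{res}
0\to\bigoplus_{j=1}^{l-2}S(-d_{j+2}-\epsilon_j)\to\bigoplus_{i=1}^{l}S(-d_i)\to AR(f)\to0,
\end{equation}
with $d_1\leq\dots\leq d_l$ and $\epsilon_j\geq1$, see \cite{HS,DSBetti}. The integers $d_i$ are the {\it exponents} of $C$. Up to a common shift of the exponents there is no other restriction, even inside the families $\M_d$.

\begin{cor}\label{corExp}
Let $l\geq2$, and fix integers $0=k_1\leq k_2\leq\dots\leq k_l$ and $\epsilon_1,\dots,\epsilon_{l-2}\geq1$. For every large $r$ there is a curve in $\M_d$, where $d=2r+k_2+1-\sum\epsilon_j$, which has the minimal resolution \eqref{res} with $d_i=r+k_i$.
\end{cor}

\proof
Consider the morphism $\bigoplus_j\OO(-k_{j+2}-\epsilon_j)\to\bigoplus_i\OO(-k_i)$ whose $j$-th column has the appropriate positive powers of $x$, $y$, $z$ in the rows $j$, $j+1$, $j+2$, and zeros elsewhere. It has rank $l-2$ at every point: use the top rows if $x\neq0$, the bottom rows if $z\neq0$, and the middle rows if $x=z=0$. So its cokernel $E$ is a rank two bundle, and the matrix gives the minimal resolution of $H^0_*(E)$. Apply Theorem \ref{thmMain} to $E$. The twist is determined by \eqref{Chern}.
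\endproof

A syzygy $\rho_1\in AR(f)_r$ of minimal degree $r=mdr(f)$ is a section of $E_C(r)$. Its zero scheme $Z(C,\rho_1)$ is the scheme defined by the Bourbaki ideal of \cite[Section 5]{DS}. It is shown there that this scheme is a finite local complete intersection. It is also shown that, when $2r<d$, the order of a jumping line $L$ is the length of $L\cap Z(C,\rho_1)$. The first statement has the following converse.

\begin{cor}\label{corB}
Let $Z\subset\PP^2$ be a nonempty finite local complete intersection subscheme, and let $j\geq0$. For every large $r$ there is a curve $C:f=0$ in $\M_{2r+j+1}$ such that $mdr(f)=r$, the space $AR(f)_r$ is spanned by one syzygy $\rho_1$, and $Z(C,\rho_1)=Z$.
\end{cor}

\proof
Since $H^2(\PP^2,\OO(j))=0$, Serre's construction \cite[Chapter I, Section 5]{OSS} gives a vector bundle $E$ and an exact sequence $0\to\OO\to E\to\I_Z(-j)\to0$. Then $h^0(E)=1$ and $h^0(E(-1))=0$. Theorem \ref{thmMain} gives a curve with $E_C(r)\simeq E$.
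\endproof

\begin{ex}\label{exJump}
It is well known that split bundles on $\PP^2$ can specialize to non-split ones, see for instance \cite{St}. Fix $j\geq0$. For $\lambda\in\C$, let $E_\lambda$ be the cohomology of the monad
$$\OO(-j-1)\to\OO(1)\oplus\OO\oplus\OO(-j)\oplus\OO(-j-1)\to\OO(1),$$
whose maps are $(z^{j+2},\,x^{j+1},\,y,\,\lambda)$ and $(\lambda,\,y,\,-x^{j+1},\,-z^{j+2})$. Neither map vanishes at any point, so $(E_\lambda)$ is a family of rank two bundles. For $\lambda\neq0$ the two outer summands cancel, and $E_\lambda\simeq\OO\oplus\OO(-j)$. For $\lambda=0$ one has $h^0(E_0(-1))=1$ and $h^0(E_0(-2))=0$.

For every large $r$, Theorem \ref{thmMain} gives curves $C_\lambda:f_\lambda=0$ in $\M_{2r+j+1}$, for $\lambda$ in a small disc, with $E_{C_\lambda}\simeq E_\lambda(-r)$. They are irreducible, they form a topologically trivial family, and their unique singular point has constant Milnor and Tjurina numbers. For $\lambda\neq0$ the curve $C_\lambda$ is free with exponents $(r,r+j)$. If $C_0$ were free, the Chern classes would give it the same exponents. But $mdr(f_0)=r-1$, and so {\it $C_0$ is not free}.
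\end{ex}

\begin{ex}\label{exNine}
The formulas of the basic case can be used by hand, also for $m<5n$. Take $n=2$, $m=4$, $d=9$ and $h=(t^2-1)^2-t$. The polynomial
$$b=\frac23t^9-3t^7+\frac{21}4t^5-\frac65t^4-\frac{35}8t^3+\frac{89}{72}t+\frac65$$
satisfies $b=B_h+O(t^2)$ and $b(\pm1)=\mp2/9$. By \eqref{abb}, we have $\be_1=\be_{-1}=1$ and $\al_1-\al_{-1}=49/36$. In the coordinates $v_1-(\al_1+y)v_2$ and $v_1-(\al_{-1}+y)v_2$, the lattices of $\E(\varphi)$ are those of $\OO(-H_1)\oplus\OO(-H_{-1})$. So the irreducible curve $(t^2-1)y+b(t)=0$ of degree $9$ is free, with exponents $(4,4)$.
\end{ex}

\begin{rk}\label{rkEnd}
(i) For a fixed bundle and $d\to\infty$, the singular point of the curves in Theorem \ref{thmMain} has Milnor number $(d-2)^2$ and, by \eqref{Chern}, Tjurina number $\frac34(d-1)^2+O(1)$. So it is not quasi-homogeneous. All the singularities of a line arrangement are quasi-homogeneous, and our construction does not give a counterexample to Terao's Conjecture.

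\noindent(ii) We make no claim that the bound $d\geq11n-1$ in the proof is optimal. The problem of finding the least degree in which a given bundle occurs is left open.
\end{rk}

\begin{thebibliography}{00}

\bibitem{AAS} C. Anghel, C. Anghel, R. Stan, Counterexamples to the generalized Terao conjecture for 21 lines, arXiv:2612.11666.

\bibitem{AS} C. Anghel, R. Stan, The generic splitting type and Terao's conjecture for arrangements of at most twenty lines, arXiv:2612.47159.

\bibitem{B+} E. Artal Bartolo, L. Gorrochategui, I. Luengo, A. Melle-Hern\'andez, On some conjectures about free and nearly free divisors, in: {\it Singularities and Computer Algebra}, Springer (2017), 1--19.

\bibitem{Br} J. E. Brosius, Rank-2 vector bundles on a ruled surface. I, {\it Math. Ann.} {\bf 265} (1983), 155--168.

\bibitem{DS} A. Dimca, G. Sticlaru, On the jumping lines of bundles of logarithmic vector fields along plane curves, {\it Publ. Mat.} {\bf 64} (2020), 513--542, arXiv:1804.06349.

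\bibitem{DSBetti} A. Dimca, G. Sticlaru, Graded Betti numbers of the Jacobian algebra and total Tjurina numbers of plane curves, arXiv:2601.08583.

\bibitem{HS} S. H. Hassanzadeh, A. Simis, Plane Cremona maps: saturation and regularity of the base ideal, {\it J. Algebra} {\bf 371} (2012), 620--652.

\bibitem{JNS} M. Jardim, A. Nasrollah Nejad, A. Simis, The Bourbaki degree of plane projective curves, arXiv:2308.11467.

\bibitem{Ma} M. Maruyama, Elementary transformations in the theory of algebraic vector bundles, in: {\it Algebraic Geometry (La R\'abida, 1981)}, Lecture Notes in Math. 961, Springer (1982), 241--266.

\bibitem{OSS} C. Okonek, M. Schneider, H. Spindler, {\it Vector Bundles on Complex Projective Spaces}, Progress in Math. 3, Birkh\"auser (1980).

\bibitem{S} K. Saito, Theory of logarithmic differential forms and logarithmic vector fields, {\it J. Fac. Sci. Univ. Tokyo} {\bf 27} (1980), 265--291.

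\bibitem{SchT} H. Schenck, \c S. O. Toh\u aneanu, Freeness of conic-line arrangements in $\PP^2$, {\it Comment. Math. Helv.} {\bf 84} (2009), 235--258.

\bibitem{Se} E. Sernesi, The local cohomology of the Jacobian ring, {\it Doc. Math.} {\bf 19} (2014), 541--565.

\bibitem{ST} A. Simis, \c S. O. Toh\u aneanu, Homology of homogeneous divisors, {\it Israel J. Math.} {\bf 200} (2014), 449--487.

\bibitem{St} S. A. Str{\o}mme, Deforming rank two vector bundles on $\PP^2$, {\it Math. Ann.} {\bf 263} (1983), 385--396.

\bibitem{Ts} S. Tsujie, A counterexample to Terao's conjecture for free hyperplane arrangements over $\FF_{121}$, arXiv:2611.35004.

\bibitem{Zh} X. Zhang, On free and nearly free conjecture of rational unibranched projective plane curves, arXiv:2609.24810.

\end{thebibliography}

\end{document}
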